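# Compact orbifolds covered by a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly, Hwang and Peternell proved that a compact manifold covered by a complex torus is, up to a finite étale cover, a product of projective spaces and a torus. We extend this classification to spaces with quotient singularities, where the factors become weighted projective spaces. The covering map need not be Galois. For arbitrary normal images we obtain a product of a torus and klt Fano varieties of Picard number one. The main new tool is that nefness of the tangent bundle descends under finite morphisms. As an application, every normal surface that is an image of $\mathbf P^2$ is a quotient of $\mathbf P^2$ by a finite group.

## 1. Introduction

We work over $\mathbb C$. A finite surjective map of normal spaces is *quasi-étale* if it is étale in codimension one. We write $\mathbf P(w)$ for the weighted projective variety with weight vector $w$.

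### Previous results

**Smooth images.** Building on Debarre [Deb] and Hwang–Mok [HM], Demailly, Hwang and Peternell [DHP] proved that a compact manifold which is the image of a torus is Kähler. They also proved that it has a finite étale cover $\mathbf P^{n_1}\times\dots\times\mathbf P^{n_r}\times B$, with $B$ a torus, and that the map splits accordingly.

**Singular images under Galois maps.** Shibata [Shi] showed that a quotient of an abelian variety by a finite group has a quasi-étale cover which is the product of an abelian variety and a klt Fano variety. Rains [Rai] proved, case by case, the Bernstein–Schwarzman conjecture: the quotient of $\mathbb C^n$ by an irreducible crystallographic reflection group is a weighted projective space.

**Singular images under arbitrary maps.** The classification results I know concern images of $\mathbf P^2$, which are in particular images of abelian surfaces. Gurjar–Pradeep–Zhang [GPZ], completed by Totaro [Tot, Theorem 0.2], proved that a normal *Gorenstein* surface which is an image of $\mathbf P^2$ is isomorphic to $\mathbf P^2/G$ with $G$ finite. Smooth images of $\mathbf P^n$ are projective spaces, by Lazarsfeld [L1].

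**Orbifolds with ample tangent bundle.** Li–Zhou [LZ, Theorem 1.3] extended Mori's theorem: such an orbifold is a finite quotient of a weighted projective space.

### New results

**Theorem A.** *A normal compact complex space $X$ with quotient singularities is the image of a complex torus under a holomorphic map if and only if*
$$X\cong\big(\mathbf P(w^1)\times\dots\times\mathbf P(w^r)\times B\big)/\Gamma,$$
*where $B$ is a complex torus and $\Gamma$ is a finite group acting freely in codimension one.*

*Given a finite surjective map $f:A\to X$ from a torus, one can choose this presentation and an isogeny $A_1\times\dots\times A_r\times B\to A$ so that $f$ lifts to $f_1\times\dots\times f_r\times\mathrm{id}_B$. Here each $f_i:A_i\to\mathbf P(w^i)$ is a finite map from an abelian variety.*

If $X$ is smooth, the cover is étale and its weighted factors are ordinary projective spaces. This recovers the classification of [DHP]. The product decomposition holds for all normal images.

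**Theorem B.** *Let $f:A\to X$ be a finite surjective map from a torus to a normal complex space. There are a Galois quasi-étale cover $X_1\times\dots\times X_r\times B\to X$ and an isogeny $A_1\times\dots\times A_r\times B\to A$ such that $f$ lifts to $f_1\times\dots\times f_r\times\mathrm{id}_B$. Each $X_i$ is a $\mathbb Q$-factorial klt Fano variety of Picard number one with simply connected smooth locus.*

The authors of [DHP] remark that it is unclear a priori whether $T_X$ is nef, because curves in the branch locus are not controlled. The next theorem controls them. To my knowledge it is new even for manifolds.

**Theorem C.** *Let $\mathcal X$ be a smooth proper Deligne–Mumford stack with projective coarse space. Let $f:Y\to\mathcal X$ be a finite surjective morphism from a projective manifold. If $T_Y$ is nef, then $T_{\mathcal X}$ is nef. If $T_Y$ is ample, then $T_{\mathcal X}$ is ample.*

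**Corollary D.**

1. *Theorem A holds for all normal compact surfaces, with no hypothesis on their singularities.*
2. *A positive-dimensional normal image of a weighted projective space, if it has quotient singularities, is a quasi-étale quotient of a weighted projective space.*
3. *Every normal surface that is an image of $\mathbf P^2$ is isomorphic to $\mathbf P^2/G$ for a finite group $G$.*

Part 3 removes the Gorenstein hypothesis from the theorem of Gurjar–Pradeep–Zhang and Totaro. I do not know whether normal images of tori of dimension at least three always have quotient singularities.

## 2. Proof of Theorem C

Let $H$ be an ample line bundle on the coarse space $X$. A bundle $E$ on $\mathcal X$ is nef if its pullback to every smooth projective curve is nef. It is ample if the twist $E\langle-\varepsilon H\rangle$ is nef for some $\varepsilon>0$. Throughout the paper, local computations on a stack are made in étale charts.

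The morphism $f$ is flat, of some degree $d$. Fix $k\ge1$ and a line bundle $G$ on $X$ such that $\operatorname{Sym}^kT_Y\otimes f^*G$ is globally generated. View a section $\sigma$ as a fibrewise polynomial on $T^*Y$, and take its norm
$$F_\sigma(x,\xi)=\prod_{a\in f^{-1}(x)}\sigma_a(df_a^*\xi),\qquad \xi\in T_x^*\mathcal X,$$
where preimages are counted with multiplicity. This is a holomorphic $G^d$-valued function on $T^*\mathcal X$, homogeneous of degree $kd$ in $\xi$.

**Lemma 2.1.** *Let $z=(x,\xi)$ with $\xi\ne0$, and put $\mu(z)=\min_\sigma\operatorname{ord}_zF_\sigma$. Then $\mu(z)\le k(d-1)$. For every $\sigma$, the Taylor term of $F_\sigma$ of degree $\mu(z)$ at $z$ involves only the base variables. That is, it lies in $\operatorname{Sym}^{\mu(z)}T_x^*\mathcal X\otimes G_x^d$.*

*Proof.* Choose coordinates centred at $x$ and trivialize $G$. Fix a vector $\zeta$ with $\xi(\zeta)\ne0$.

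The preimages $a_1(t),\dots,a_d(t)$ of $t\zeta$ are Puiseux series, each with denominator at most $d$. Hence, in local coordinates on $Y$, we have $\operatorname{ord}_ta_j'(t)\ge 1/d-1$. Differentiating $f(a_j(t))=t\zeta$ gives
$$\langle df^*_{a_j(t)}\xi,\ a_j'(t)\rangle=\xi(\zeta)\neq0 .$$
Therefore
$$\nu_j:=\operatorname{ord}_t\,df^*_{a_j(t)}\xi\le1-1/d<1 .$$
For every covector $\eta$ it follows that
$$df^*_{a_j(t)}(\xi+t\eta)=t^{\nu_j}(\ell_j+o(1)),$$
where $\ell_j\neq0$ does not depend on $\eta$. With $\nu=\sum\nu_j\le d-1$, we obtain
$$F_\sigma(t\zeta,\xi+t\eta)=t^{k\nu}\Big(\prod_j\sigma_{a_j(0)}(\ell_j)+o(1)\Big).$$

By global generation the product is nonzero for general $\sigma$. Thus $\mu(z)\le k\nu\le k(d-1)$.

For any $\sigma$, the coefficient of $t^{\mu(z)}$ is zero if $\mu(z)<k\nu$, and is the displayed product if $\mu(z)=k\nu$. In both cases it is independent of $\eta$. This holds for a dense set of $\zeta$, hence for all $\zeta$. ∎

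For a vector bundle $E$ on a smooth projective curve $C$, put
$$\theta(E)=\sup\frac{\deg L}{\deg\pi},$$
taken over finite covers $\pi:C'\to C$ by smooth connected curves and line subbundles $L\subset\pi^*E$. By the Barton–Kleiman criterion, $\theta(E)$ is the least degree of a real twist that makes $E^*$ nef. So it is finite. Symmetric powers of nef twisted bundles are nef [L2, §§6.1–6.2], so
$$\theta(\operatorname{Sym}^\mu E)\le\mu\,\theta(E).$$

Take $\gamma:C\to\mathcal X$, and put $E=\gamma^*\Omega_{\mathcal X}$ and $\theta=\theta(E)$. Let $L\subset\pi^*E$ be as above. Let $\mu$ be the minimum of $\mu(z)$ over the nonzero covectors $z$ in $L$, and choose $\sigma$ realizing this minimum.

Then $F_\sigma$ vanishes to order at least $\mu$ at all these covectors. Its Taylor term of degree $\mu$ along them is therefore intrinsic, holomorphic and not identically zero. By Lemma 2.1 and homogeneity, it defines a nonzero map
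$$L^{kd}\longrightarrow\pi^*(\operatorname{Sym}^\mu E\otimes\gamma^*G^d),\qquad \mu\le k(d-1).$$
Taking degrees and then the supremum over $(\pi,L)$ gives
$$kd\,\theta\le k(d-1)\max(\theta,0)+d\deg\gamma^*G. \tag{1}$$

If $T_Y$ is nef, we may take $G=H^l$ with $l/k>0$ arbitrarily small. If $\theta$ were positive, (1) would give $\theta\le d(l/k)\deg\gamma^*H$, which is a contradiction for small $l/k$. So $\theta\le0$, and $T_{\mathcal X}$ is nef.

If $T_Y$ is ample, take $G=H^{-1}$ and $k$ large. Then (1) gives $\theta\le-\frac1k\deg\gamma^*H$ for every $\gamma$. So $T_{\mathcal X}$ is ample. ∎

## 3. Proof of Theorem B

Let $f:A=V/\Lambda\to X$ be finite and surjective of degree $d$, with $X$ normal of dimension $n$.

### Preliminaries

A normal finite image of a compact Kähler manifold is Kähler ([Var]; see [DHP, Theorem 3.1]). Pulling back a Kähler form and averaging over translations gives a constant Kähler form $\omega$ on $A$ whose class comes from $H^2(X,\mathbb R)$.

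Let $R\subset A$ be the ramification divisor. The norm of $\mathcal O(R)$ is a line bundle on $X$ which equals $K_X^{-d}$ on $X_{\rm reg}$. Hence $K_X$ is $\mathbb Q$-Cartier, the real class of $R$ comes from $X$, and
$$f^*f_*R\sim dR. \tag{2}$$
The class of an effective divisor on a torus is a semipositive Hermitian form on $V$. The divisor is invariant under translation by the kernel of this form, and it is ample if the kernel is zero [BL, Chapters 3–4].

Near a general point of a component of $R$, the map $f$ has the form $(u,z)\mapsto(u,z^e)$. We call $\rho(u,z)=(u,\exp(2\pi i/e)z)$ a *local reflection*. Since ramification indices multiply, we have the following criterion.

> **(Q)** Suppose $f=\pi\circ f'$, where $f'$ is finite onto a normal space. If $f'\circ\rho=f'$ for all local reflections $\rho$, then $\pi$ is quasi-étale.

By purity and the Grauert–Remmert extension theorem, quasi-étale covers of $X$ correspond to finite-index subgroups of $\pi_1(X_{\rm reg})$. The image of
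$$\Lambda=\pi_1(f^{-1}X_{\rm reg})\longrightarrow\pi_1(X_{\rm reg})$$
has finite index. Call $f$ *primitive* if this map is surjective. Equivalently, $f$ factors through no nontrivial quasi-étale cover of $X$.

### Invariant subspaces

Put $X^\circ=X_{\rm reg}\setminus f(R)$ and $A^\circ=f^{-1}(X^\circ)$. Let $Z=(A\times_XA)_{\rm red}$, with projections $p_1,p_2$. Since $f$ is open, $Z^\circ=A^\circ\times_{X^\circ}A^\circ$ is dense in $Z$. For $(a,b)\in Z^\circ$ set
$$g(a,b)=df_b^{-1}\circ df_a\in GL(V).$$
These maps satisfy $g(b,c)g(a,b)=g(a,c)$.

A subspace of $V$ is *invariant* if every $g(a,b)$ preserves it. It is *rational* if it is the Lie algebra of a subtorus.

The next proof is modelled on the familiar argument for fixed points of unital, trace-preserving, completely positive maps.

**Lemma 3.1.**

1. *If the class of a constant semipositive $(1,1)$-form comes from $X$, then its kernel is invariant.*
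2. *The $\omega$-orthogonal complement of an invariant subspace is invariant.*

*Proof.* Let $\alpha$ be a constant form whose class comes from $X$, and let $\beta$ be a closed form on $A\times A$. Since $fp_1=fp_2$ on $Z$,
$$\int_Zp_1^*\alpha\wedge\beta=\int_Zp_2^*\alpha\wedge\beta. \tag{3}$$
Write $\mathbb E$ for the average over $Z^\circ$ with respect to $p_1^*\omega^n$. Letting $\beta$ range over pullbacks by $p_1$ of constant forms gives $\mathbb E[g^*\alpha]=\alpha$.

If $\alpha$ is a semipositive $(1,1)$-form and $v\in\ker\alpha$, then $\mathbb E|gv|_\alpha^2=0$. This proves part 1.

Let $p$ be the orthogonal projection onto an invariant subspace of dimension $r$. In the Hilbert–Schmidt norm, $\mathbb E[g^*\omega]=\omega$ gives $\mathbb E\|gp\|^2=r$. Applying (3) with $\alpha=\omega^{n-1}$ and $\beta=p_2^*p^*\omega$ gives $\mathbb E\|pg\|^2=r$. Since $pgp=gp$,
$$\|pg\|^2=\|gp\|^2+\|pg(1-p)\|^2 .$$
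Hence $pg(1-p)=0$ everywhere, which proves part 2. ∎

**Lemma 3.2.** *Suppose $A=A_1\times A_2$ and both $\operatorname{Lie}A_i$ are invariant. Then $f=\pi\circ(f_1\times f_2)$, where $f_i:A_i\to X_i$ is finite onto a normal space and $\pi$ is quasi-étale.*

*Proof.* Each local branch of $Z^\circ$ is the graph of a map with block-diagonal differential, hence of a product map. So the image $Z_i\subset A_i\times A_i$ of an irreducible component of $Z$ has dimension $\dim A_i$, and the component equals $Z_1\times Z_2$.

Choose $t\in A_2$ so that $(t,t)$ lies on none of the finitely many $Z_2$ other than the diagonal. Then $f(a,t)=f(b,t)$ implies $f(a,s)=f(b,s)$ for all $s\in A_2$.

Let $X_1$ be the normalization of $f(A_1\times\{t\})$, and let $f_1:A_1\to X_1$ be the induced map. Define $f_2$ in the same way. Then $f$ is constant on the fibres of $f_1\times f_2$. It therefore factors through a finite map $\pi:X_1\times X_2\to X$, which is holomorphic by normality.

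A local reflection is a product $\rho_1\times\rho_2$ that fixes a hypersurface. So one factor, say $\rho_2$, is the identity. Then $f(\rho_1a,s)=f(a,s)$ for $s$ in an open set, hence for all $s$. Taking $s=t$ gives $f_1\circ\rho_1=f_1$. Now (Q) applies. ∎

The map $\tau:a\mapsto\sum_{f(b)=f(a)}b$ extends from $A^\circ$ to a holomorphic map $A\to A$, by Riemann's extension theorem. Such a map is affine, so
$$\Pi=\frac1d\sum_{f(b)=f(a)}g(a,b)$$
is independent of $a$ and preserves $\Lambda\otimes\mathbb Q$. The cocycle relation gives $\Pi g=\Pi$ for all $g=g(a,b)$. Hence $\Pi^2=\Pi$, the kernel of $\Pi$ is invariant, and each $g$ acts trivially on $V/\ker\Pi$.

By Lemma 3.1, each $g$ then acts trivially on $(\ker\Pi)^\perp$, and this subspace equals $\operatorname{im}\Pi$. Thus
$$V=\ker\Pi\oplus\operatorname{im}\Pi \tag{4}$$
is a splitting into rational invariant subspaces.

**Lemma 3.3.** *If $\Pi=1$, then $f$ is an isogeny onto a torus. If $\Pi=0$ and $f$ is primitive, then $R$ is ample and $\pi_1(X_{\rm reg})$ is finite.*

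*Proof.* If $\Pi=1$, then every $g$ is the identity. The components of $Z$ are then the graphs of a finite group of translations, and $X$ is the quotient by this group.

Now suppose that $\Pi=0$ and $f$ is primitive. Let $V_0$ be the kernel of the class of $R$. It is invariant by Lemma 3.1. By (2), each $v\in V_0$ is tangent to all components of $f^{-1}(f(R))$.

In coordinates $(u,z)\mapsto(u,y=z^e)$, the differential of $f$ sends the frame $(\partial_u,z\partial_z)$ to $(\partial_u,ey\partial_y)$. So $g(a,b)v$ is bounded above a neighbourhood of a general point of each component of $f(R)$. It therefore extends holomorphically to the normalization of $Z$. By compactness it is constant on each component.

The condition $g(a,b)|_{V_0}=\mathrm{id}$ thus defines an equivalence relation on $A^\circ$ which is open and closed in $Z^\circ$. It determines a factorization $A\to X'\to X$ with $X'$ normal.

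For a local reflection $\rho$, the map $d\rho|_{V_0}$ is constant. It is the identity along $R$, because $V_0$ is tangent to $R$. By (Q), $X'\to X$ is quasi-étale, so $X'=X$. Every $g$ therefore fixes $V_0$ pointwise, and $V_0\subset\operatorname{im}\Pi=0$. Hence $R$ is ample.

Finally, $\pi_1(X_{\rm reg})$ is a quotient of $\Lambda$. If it were infinite, some nonzero constant real $1$-form $\alpha$ would have class coming from $X_{\rm reg}$. Then $p_1^*\alpha-p_2^*\alpha$ would be exact on $Z^\circ$. Averaging over the sheets of $p_1$ shows that $\alpha-\Pi^*\alpha=\alpha$ is exact on $A^\circ$. This is impossible, since $\pi_1(A^\circ)$ surjects onto $\Lambda$. ∎

**Lemma 3.4.** *If $R$ is ample and $V=V_1\oplus V_2$ with both summands invariant, then both are rational.*

*Proof.* At a general point of a component of $R$, the differential of the local reflection preserves $V_1$ and $V_2$, by continuity. Its fixed hyperplane therefore contains one of them. So $R=R_1+R_2$, where $R_i$ is invariant under translation by $V_i$.

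Let $B_i$ be the identity component of the stabilizer of $R_i$. Then $V_i\subset\operatorname{Lie}B_i$, and $B_1\cap B_2$ is finite because $R$ is ample. Comparing dimensions gives $V_i=\operatorname{Lie}B_i$. ∎

### The decomposition

Call $f$ *elementary* if $n>0$, $R$ is ample, $\pi_1(X_{\rm reg})=1$, and the only invariant subspaces are $0$ and $V$.

We claim that, after an isogeny of $A$ and a quasi-étale cover of $X$, the map $f$ becomes a product of elementary maps and an isogeny $A_0\to X_0$ of tori. We use induction on $n$.

Whenever $V$ splits into two nonzero rational invariant subspaces, an isogeny puts us in the situation of Lemma 3.2, and induction applies. Replace $X$ by a quasi-étale cover so that $f$ is primitive. By (4) and Lemma 3.3, only the case $\Pi=0$ remains. Then $\pi_1(X_{\rm reg})$ is finite, and a further isogeny and quasi-étale cover make it trivial, with $R$ still ample. By Lemmas 3.1 and 3.4, either $V$ now splits as above or $f$ is elementary. This proves the claim.

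The group $\pi_1(A_0)$ is a finite-index subgroup of the fundamental group of the original $X_{\rm reg}$. Let $B\to A_0$ be the isogeny corresponding to its normal core. Replacing both $A_0$ and $X_0$ by $B$ makes the cover of $X$ Galois and the map on the torus factor the identity.

It remains to describe the target $X$ of an elementary map. It is projective with $-K_X$ ample, because $R$ is ample. It is $\mathbb Q$-factorial, by taking norms of divisors. It is klt by [KM, Proposition 5.20], since $K_A-R=f^*K_X$.

If its Picard number exceeded one, a real combination of two ample classes would pull back to a nonzero degenerate semipositive form. This contradicts Lemma 3.1(1). Theorem B follows. ∎

## 4. Elementary factors with quotient singularities

**Theorem 4.1.** *If $f:A\to X$ is elementary and $X$ has quotient singularities, then $X$ is a weighted projective space.*

For $n=1$ we have $X=\mathbf P^1$, so assume $n\ge2$.

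Let $\mathcal X$ be the canonical smooth Deligne–Mumford stack with coarse space $X$. It is isomorphic to $X$ over $X_{\rm reg}$. For a chart $U\to\mathcal X$, the normalization of $A\times_XU$ is étale over $A$, by purity. So $f$ lifts to a finite flat morphism $f:A\to\mathcal X$. By Theorem C, $T_{\mathcal X}$ is nef.

### 4.1. Minimal rational curves

Let $\mathbb T_m=[(\mathbb C^2\setminus0)/\mathbb C^*]$, where the coordinates $(s,t)$ have weights $(1,m)$. Put $0=(1,0)$ and $\infty=(0,1)$. A *teardrop* is a nonconstant representable morphism $\mathbb T_m\to\mathcal X$, for some $m\ge1$. Its degree is the degree of a fixed ample line bundle on $X$, pulled back to the coarse curve $\mathbf P^1$.

We use three standard results.

* **Twisted stable maps** [AV, Theorem 1.4.1]. These are representable maps to $\mathcal X$ from nodal curves with cyclic stack structure allowed only at nodes and markings, whose coarse maps are stable. For fixed genus, number of markings and degree, they form a proper Deligne–Mumford stack. This stack is quasi-finite over the stack of stable maps to $X$.
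* **Deformations** [Ols]. Representable maps from a fixed proper twisted curve to $\mathcal X$ form a Deligne–Mumford stack. At $\phi$, its tangent space is $H^0(\phi^*T_{\mathcal X})$ and its obstructions lie in $H^1(\phi^*T_{\mathcal X})$.
* **Splitting** [MT]. Every vector bundle on $\mathbb T_m$ is a sum of line bundles $\mathcal O(b)$. Sections of $\mathcal O(b)$ are the polynomials of weight $b$ in $s,t$, and $H^1(\mathcal O(b))=0$ for $b\geq0$.

*Teardrops exist.* This is Mori's bend-and-break, as adapted to stacks in [LZ]. Choose a smooth projective curve $C\subset A$ and a point $p\in C$. The deformations of $f\circ[N]|_C$ fixing the image of $p$ have dimension at least $N^2(R\cdot C)-n\,g(C)$. This is positive for large $N$.

After a finite base change, a nonconstant one-parameter family of these maps extends to a complete family of twisted stable maps. The marking $p$ stays untwisted. By the rigidity lemma, some fibre consists of $C$ with at least one rational tree attached. A terminal component of such a tree has one node and at most the untwisted marking. By stability it is not contracted, so it is a teardrop.

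Let $\delta$ be the least degree of a teardrop. Every one-pointed twisted stable map of genus zero and degree $\delta$ has irreducible domain. Indeed, a reducible domain has two terminal components, neither contracted. One of them is unmarked, and would be a teardrop of degree less than $\delta$.

Fix a connected component $K$ of this proper moduli stack, and let $m$ be the order of the stabilizer at the marking. Let $\mathcal C\to K$ be the universal curve, with marking $\Sigma$ and evaluation map $e:\mathcal C\to\mathcal X$. Let $M$ be the corresponding connected stack of parametrized teardrops. Then
$$K=[M/\mathrm{Aff}],\qquad \mathcal C\setminus\Sigma=[M/\mathbb C^*],$$
where $\mathrm{Aff}$ is the affine group of $\mathbb A^1=\mathbb T_m\setminus\infty$.

For $\phi\in M$, nefness gives
$$\phi^*T_{\mathcal X}=\bigoplus_{i=1}^n\mathcal O(b_i),\qquad b_i\ge0 .$$
Thus $M$ is smooth and irreducible. Put $q(\phi)=\#\{i:b_i=0\}$. Since $-K_X$ is ample, $q(\phi)<n$. Let $T^+_\phi$ be the fibre at $0$ of the sum of the positive summands.

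Evaluation defines
$$\mathrm{ev}=(\mathrm{ev}_\infty,\mathrm{ev}_0):M\to I\times\mathcal X .$$
Here $I$ is a component of the smooth stack of pairs $(y,\ \mu_m\hookrightarrow\operatorname{Aut}y)$, whose tangent space is $(T_y\mathcal X)^{\mu_m}$. The description of the sections of $\mathcal O(b_i)$ gives:

* **(E1)** Both $\mathrm{ev}_\infty$ and $\mathrm{ev}_0$ are submersions.
* **(E2)** We have $d\,\mathrm{ev}_0(\ker d\,\mathrm{ev}_\infty)=T^+_\phi$. In particular, $\mathrm{ev}$ is a submersion at $\phi$ exactly when $q(\phi)=0$.

**Lemma 4.2.** *The fibres of $\mathrm{ev}$ have dimension at most one.*

*Proof.* Otherwise there is a curve in $\mathcal C\setminus\Sigma$ along which both evaluations in $X$ are constant. Its image in $K$ is not a point. By properness we obtain a smooth projective curve $T$ with a nonconstant map to $K$. The coarse family is a $\mathbf P^1$-bundle $S\to T$, with a map $S\to X$ contracting the marking $\Sigma_1$ and a different section $\Sigma_2$.

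If the image of $S$ is a surface, the Hodge index theorem gives $\Sigma_i^2<0$. This contradicts $(\Sigma_1-\Sigma_2)^2=0$.

If the image is a curve, then after a finite base change the preimages of three of its points contain three disjoint sections. These trivialize $S$ as $T\times\mathbf P^1$. The map to $X$ factors through $\mathbf P^1$, and the contracted section $\Sigma_1$ is constant. So the family of coarse stable maps is constant, contradicting quasi-finiteness. ∎

**Lemma 4.3.** *The fibres of $\mathrm{ev}_0$ over $X_{\rm reg}$ are nonempty and connected.*

*Proof.* If $m>1$, representability forces $e(\Sigma)$ to lie over $X_{\rm sing}$. If $m=1$, each $\phi^*T_{\mathcal X}$ is globally generated, so $e$ is smooth everywhere. In both cases $e$ is smooth and proper over $X_{\rm reg}$, with nonempty irreducible source.

The finite part of its Stein factorization is a connected étale cover of $X_{\rm reg}$, hence trivial. So each fibre $e^{-1}(x)$ is irreducible.

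The fibre of $\mathrm{ev}_0$ is a $\mathbb C^*$-torsor over the open substack $e^{-1}(x)\setminus\Sigma$. This substack is nonempty: for $m>1$ it is the whole fibre, and for $m=1$ we can move the marking. ∎

### 4.2. The tangent bundle is ample on every member of $M$

Put $M^\circ=\mathrm{ev}_0^{-1}(X^\circ)$. For $\phi\in M^\circ$, let $\psi:\mathbf P^1\to\mathcal X$ be its composition with $[s:t]\mapsto(s,t^m)$. Put
$$Y_\phi=\mathbf P^1\times_{\mathcal X}A .$$
This curve is finite, flat and generically étale over $\mathbf P^1$, so it is reduced. Also $q(\phi)=h^0(\psi^*\Omega_{\mathcal X})$.

**Lemma 4.4.** *The function $q$ is constant on $M^\circ$.*

*Proof.* The trace of differential forms gives a splitting of vector bundles
$$f_*\mathcal O_A\otimes V^*=f_*\Omega_A=\Omega_{\mathcal X}\oplus E .$$
Therefore
$$q(\phi)+h^0(\psi^*E)=n\,h^0(Y_\phi,\mathcal O).$$
The number of connected components is locally constant in a proper flat family with reduced fibres. So the right side is locally constant. Both terms on the left are upper semicontinuous, so each is locally constant. Finally, $M^\circ$ is connected. ∎

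The next proof uses an idea of Hwang and Mok [HM]: covector fields along a rational curve force its lifts into translates of subtori.

**Lemma 4.5.** *We have $q=0$ on $M^\circ$.*

*Proof.* For $(\phi,a)\in M^\circ\times_{X^\circ}A^\circ$, put
$$N(\phi,a)=df_a^{-1}(T^+_\phi)\subset V .$$
By (E2) and Lemma 4.4, this subspace has constant dimension $n-q$ and varies holomorphically. We show that it is rational.

Let $\widetilde C$ be the normalization of the component of $Y_\phi$ through $(0,a)$. For $\xi\in H^0(\psi^*\Omega_{\mathcal X})$, the map $df^*\xi:\widetilde C\to V^*$ is constant. The $1$-form that it induces on $\widetilde C$ is pulled back from $\mathbf P^1$, so it vanishes. Thus the image of $\widetilde C$ in $A$ is everywhere tangent to $N(\phi,a)$.

Let $S$ be the abelian subvariety generated by differences of points of this image. Its Lie algebra is spanned by the tangent lines of the image, so $\dim S\le n-q$. Let $y\in X$ be the image of $\phi(\infty)$. Since $\widetilde C$ surjects onto $\mathbf P^1$,
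$$a\in f^{-1}(y)+S. \tag{5}$$

Now vary $\phi$ in its fibre of $\mathrm{ev}_\infty$, and let $a$ follow. By (E2) and the constant rank theorem, $a$ sweeps out a small connected manifold of dimension $n-q$, with tangent space $N(\phi,a)$.

Apply (5) to each of these teardrops. The manifold is then covered by the countably many sets $b+S$, where $b\in f^{-1}(y)$ and $S$ is an abelian subvariety of dimension at most $n-q$. By Baire's theorem it lies in one of them. Hence $N(\phi,a)$ is rational.

By (E1) and Lemma 4.3, $M^\circ\times_{X^\circ}A^\circ$ is connected. There are only countably many rational subspaces, so $N(\phi,a)$ is a constant subspace $N$.

If $f(a)=f(b)\in X^\circ$, choose $\phi$ with $\phi(0)=f(a)$. Then $df_a(N)=T^+_\phi=df_b(N)$. So $N$ is invariant and nonzero. Since $f$ is elementary, $N=V$. ∎

**Lemma 4.6.** *We have $q=0$ on all of $M$, and $\dim M=\dim I+n+1$.*

*Proof.* Put $\ell=\dim I+n$. Reparametrization by $\mathbb C^*$ gives a nowhere vanishing vector field $\epsilon$ on $M$ which is killed by $d\,\mathrm{ev}$. Lemmas 4.2 and 4.5 then give $\dim M=\ell+1$.

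By (E2), the locus $q>0$ is the zero set of the determinant of
$$T_M/\langle\epsilon\rangle\longrightarrow\mathrm{ev}^*T_{I\times\mathcal X}.$$
Suppose this locus is nonempty, and let $D$ be a component. Then $\dim D=\ell$.

By Lemma 4.2, $\mathrm{ev}|_D$ has rank at least $\ell-1$ at a general $\phi\in D$. At that point $\mathrm{ev}$ itself has rank at most $\ell-1$. Hence
$$d\,\mathrm{ev}(T_\phi D)=d\,\mathrm{ev}(T_\phi M).$$
By (E1), $\mathrm{ev}_0|_D$ is a submersion at $\phi$. So $D$ meets $M^\circ$, contradicting Lemma 4.5. ∎

### 4.3. The tangent map

The last step is Mori's argument [Mor], in the weighted form introduced by Li and Zhou [LZ]. We give the details, since we know ampleness only on the members of $M$.

Let $M_y$ be a connected component of a nonempty fibre of $\mathrm{ev}_\infty$. Its points are teardrops together with an identification $\phi(0,1)\cong y$ compatible with $\mu_m$. These objects have no automorphisms, since an automorphism of $\phi$ that is trivial at one point is trivial. So $M_y$ is a manifold of dimension $n+1$. By (E2) and Lemma 4.6, $\mathrm{ev}_0:M_y\to\mathcal X$ is a submersion.

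The group $\mathbb G=\mathbb C\rtimes\mathbb C^*$ of substitutions
$$(s,t)\mapsto(\lambda s,\ t+\beta s^m)$$
fixes $(0,1)$, and so acts on $M_y$. The map $M_y\to M$ is finite and $\mathbb G\to\mathrm{Aff}$ is an isogeny. Hence $[M_y/\mathbb G]$ is proper over $K$. In other words, $\mathbb G$ acts properly on $M_y$ with compact quotient.

Choose coordinates $u_1,\dots,u_n$ on a chart at $y$ in which $\mu_m$ acts with weights $w_i\in\{1,\dots,m\}$. Each $\phi\in M_y$ has an expansion
$$u_i(\phi(s,1))=c_i(\phi)\,s^{w_i}+O(s^{w_i+m}).$$
The resulting map $c:M_y\to\mathbb C^n$ is $\mathbb C^*$-equivariant with weights $w=(w_1,\dots,w_n)$. It is invariant under the additive subgroup $\mathbb C$, which acts near $\infty$ by $s\mapsto s(1+\beta s^m)^{-1/m}$.

*The map $c$ is a submersion.* Let $\mathcal E$ be the module of germs at $s=0$ of $\mu_m$-invariant sections of $\phi^*T_{\mathcal X}$ that vanish there. It is free over $\mathbb C\{s^m\}$ with basis $s^{w_i}\partial/\partial u_i$, and $dc$ is the natural map
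$$T_\phi M_y\to\mathcal E/s^m\mathcal E.$$
Choose $r_i\in\{1,\dots,m\}$ with $r_i\equiv b_i \pmod m$. Since $b_i\ge1$, the monomial $s^{r_i}t^{(b_i-r_i)/m}$ is a global section of $\mathcal O(b_i)$. These sections lie in $T_\phi M_y$ and form another basis of $\mathcal E$. So $dc$ is surjective.

The fibres of $c$ therefore have dimension one. The set $c^{-1}(0)$ is a union of two-dimensional $\mathbb G$-orbits, so it is empty.

The additive group $\mathbb C$ acts properly, hence freely. So $Q=M_y/\mathbb C$ is a connected $n$-dimensional manifold, and $c$ induces an equivariant local biholomorphism
$$Q\longrightarrow\mathbb C^n\setminus0.$$
This map is proper, because $Q/\mathbb C^*$ is compact and $\mathbb C^*$ acts properly on the target. It is therefore a covering. Since $n\ge2$, it is an isomorphism.

Thus $c$ is a principal $\mathbb C$-bundle over $\mathbb C^n\setminus0$, and $\mathbb C^*$ acts on the structure group with weight $m$. Equivariant sections exist locally over $\mathbf P(w)$, by averaging over the finite stabilizers. They form a torsor under $\mathcal O_{\mathbf P(w)}(m)$. Since $H^1(\mathbf P(w),\mathcal O(m))=0$ [Dol, §1.4], there is a global section $c\mapsto\phi_c$ with
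$$\phi_{\lambda\cdot c}(s,t)=\phi_c(\lambda s,t).$$

This identifies $M_y$ with $(\mathbb C^n\setminus0)\times\mathbb C$. Evaluation at $0$ becomes the map
$$\Psi(c,\beta)=\phi_c(1,\beta)\in X,$$
which is invariant under $\mathbb C^*$ acting with weights $(w,m)$. Moreover,
$$\Psi(\lambda\cdot c,\beta)=\phi_c(\lambda,\beta)\longrightarrow y\qquad(\lambda\to0),$$
uniformly for $|c|=1$ and $\beta$ in compact subsets of $\mathbb C^*$. So $\Psi$ extends holomorphically to $\mathbb C^{n+1}\setminus0$ and induces a morphism
$$\overline\Psi:\mathbf P(w_1,\dots,w_n,m)\longrightarrow X .$$

This morphism is nonconstant and its source has Picard number one, so it is finite and surjective. It is étale in codimension one, because $\mathrm{ev}_0|_{M_y}$ is a submersion. Since $\pi_1(X_{\rm reg})=1$, it is an isomorphism. This proves Theorem 4.1. ∎

## 5. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* A surjection from a torus onto a complex space factors through a finite surjection from a quotient torus [DHP, Corollary 2.2]. So Theorem B applies.

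A normal germ is a quotient singularity exactly when the local fundamental group of its smooth locus is finite and the associated universal quasi-étale cover is smooth. This condition passes to quasi-étale covers. It also passes from $X_i\times(\text{ball})$ to $X_i$. Hence each factor $X_i$ has quotient singularities.

The maps $f_i$ constructed in Section 3 are elementary. By Theorem 4.1, each $X_i$ is a weighted projective space.

Conversely, for an elliptic curve $E$ there are finite surjections
$$E^n\to(\mathbf P^1)^n\to\mathbf P^n\to\mathbf P(w_0,\dots,w_n).$$
So every space in the statement is the image of a torus. ∎

*Proof of Corollary D.*

(1) The factors in Theorem B are klt of dimension at most two, so they have quotient singularities [KM, Proposition 4.18]. Theorem 4.1 applies to them.

(2) We may assume that the source is $\mathbf P^n$. The map $\mathbf P^n\to X$ is finite, so the preimage of $X_{\rm reg}$ is simply connected. The map therefore lifts to the product cover of Theorem A. Since $\mathbf P^n$ has no nonconstant map to a torus or to a variety of smaller dimension, this cover is a single weighted projective space.

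(3) By (1) and (2), $X=\mathbf P(w_0,w_1,w_2)/\Gamma$. We may take the weights pairwise coprime. The graded automorphisms of the Cox ring $\mathbb C[x_0,x_1,x_2]$ that induce elements of $\Gamma$ form an extension $\widehat\Gamma$ of $\Gamma$ by $\mathbb C^*$. This group is reductive, so we can choose homogeneous generators $x_i$ whose span is $\widehat\Gamma$-invariant.

No weight greater than one is repeated. Hence $\widehat\Gamma$ acts linearly on the variables of weight one and scales each of the others. Every element of $\Gamma$ therefore lifts to a linear automorphism of $\mathbf P^2$ along the Galois cover $x_i=z_i^{w_i}$. The lifts form a finite group $G$, and $X=\mathbf P^2/G$. ∎

**Remark.** Let $W$ be an irreducible complex crystallographic reflection group with translation lattice $\Lambda$, and put $X=\mathbb C^n/W$. The smooth locus of $X$ is simply connected by Armstrong's theorem [Arm], since $W$ is generated by reflections. Irreducibility and Lemma 3.1(1) then show that $\mathbb C^n/\Lambda\to X$ is elementary. So Theorem 4.1 also proves, without any classification of reflection groups, that $X$ is a weighted projective space. The statement is due to Rains, who asks for such a proof in [Rai, §1].

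## References

[Arm] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. 64 (1968).

[AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[Deb] O. Debarre, *Images lisses d'une variété abélienne simple*, C. R. Acad. Sci. Paris 309 (1989).

[DHP] J.-P. Demailly, J.-M. Hwang, T. Peternell, *Compact manifolds covered by a torus*, J. Geom. Anal. 18 (2008); arXiv:0707.0581.

[Dol] I. Dolgachev, *Weighted projective varieties*, Lecture Notes in Math. 956, Springer, 1982.

[GPZ] R. V. Gurjar, C. R. Pradeep, D.-Q. Zhang, *On Gorenstein surfaces dominated by $\mathbf P^2$*, arXiv:math/0112242.

[HM] J.-M. Hwang, N. Mok, *Projective manifolds dominated by abelian varieties*, Math. Z. 238 (2001).

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

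[L1] R. Lazarsfeld, *Some applications of the theory of positive vector bundles*, Lecture Notes in Math. 1092, Springer, 1984.

[L2] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[LZ] C. Li, Z. Zhou, *Minimal log discrepancy and orbifold curves*, arXiv:2502.11847.

[Mor] S. Mori, *Projective manifolds with ample tangent bundles*, Ann. of Math. 110 (1979).

[MT] J. Martens, M. Thaddeus, *Variations on a theme of Grothendieck*, Compos. Math. 152 (2016).

[Ols] M. Olsson, *Hom-stacks and restriction of scalars*, Duke Math. J. 134 (2006); *Deformation theory of representable morphisms of algebraic stacks*, Math. Z. 253 (2006).

[Rai] E. M. Rains, *Quotients of abelian varieties by reflection groups*, arXiv:2303.04786.

[Shi] T. Shibata, *Q-abelian and $\mathbb Q$-Fano finite quotients of abelian varieties*, arXiv:2112.09826.

[Tot] B. Totaro, *Endomorphisms of singular del Pezzo surfaces*, arXiv:2512.17345.

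[Var] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).
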